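\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathsf{Pr}\left[#1\right]}
\newcommand{\Exp}[1]{\mathsf{Exp}\left[#1\right]}
\newcommand{\G}{\mathcal{G}}
\newcommand{\problem}[4]{\medskip\noindent{\bf #1}\\{\it Instance:} #2\\{\it #3:} #4\par\medskip}

\begin{document}

\title{Short Proofs for Scheduling Dags under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malewicz classified the complexity of executing a dag of tasks on unreliable workers in minimum expected time. The problem is solvable in polynomial time when the width of the dag and the number of workers are both bounded. It is NP-hard when only one of them is bounded, and it has no approximation within a factor below $5/4$ when neither is, unless P=NP.

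We give a short, self-contained proof of the whole classification. The algorithm is shown to be optimal by a single coupling argument. Each hardness result is one direct reduction, from Partition, Clique and 3-SAT respectively. The last reduction has no filler tasks and gives the factor $4/3$, even for disjoint unions of stars.
\end{abstract}

\section{Introduction}

A computer in a grid, or a member of a project team, may fail at the task it is given. A scheduler can guard against this by giving one task to several workers, at the price of leaving other tasks waiting. When the tasks depend on one another, the right balance changes as the work advances.

Malewicz~\cite{Mal07} modeled this situation as follows. There is a directed acyclic graph (dag) of $t$ tasks, and there are $n$ workers. In each round every worker may attempt one task whose parents have all been executed, and worker $i$ succeeds at task $j$ with probability $p_{i,j}$. One seeks a rule for assigning the workers, called a \emph{regimen}, that finishes in the fewest rounds on average. He named the problem ROPAS and determined its complexity in terms of $n$ and the width of the dag.

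\subsection{Contributions}

We reprove all four parts of that classification. The only complexity results we assume are the NP-completeness of Partition, Clique and 3-SAT.

\begin{itemize}
\item[(i)] \emph{For bounded width and a bounded number of workers, a dynamic program that never leaves a worker idle finds an optimal regimen in polynomial time} (Theorem~\ref{t.alg}). The proof in~\cite{Mal07} analyzes a second program that permits idling, shows by cases that the optimum is monotone in the set of executed tasks, and then removes idling by an exchange argument. We replace these three steps by one induction, Lemma~\ref{l.couple}, which compares the program with a competitor that has executed only a subset of the tasks.

\item[(ii)] \emph{ROPAS is NP-hard for two independent tasks} (Theorem~\ref{t.narrow}). The original proof goes from Exact Cover by 3-Sets through two intermediate problems and uses the Prime Number Theorem. We observe that small success probabilities nearly add, so that Partition is already present in the problem.

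\item[(iii)] \emph{ROPAS is NP-hard for two workers} (Theorem~\ref{t.wide}). The original proof goes from Clique through a balanced biclique problem and a small-union problem. We attach one chain to the vertices and edges of the Clique instance.

\item[(iv)] \emph{Unless P=NP, ROPAS has no approximation within a factor below $4/3$, and so none below $5/4$} (Theorem~\ref{t.gap}). The original proof uses the same two intermediate problems as (iii). Our tasks are just the literals of a formula and their occurrences.
\end{itemize}

The contribution is the proofs. The algorithm is that of~\cite{Mal07}, and the factor $4/3$ is not a new bound.

\subsection{Related work}

Approximation algorithms for ROPAS are due to Lin and Rajaraman~\cite{LR07} and to Crutchfield et al.~\cite{CDFKS08}. Both papers quote the classification from~\cite{Mal07}, and we know of no other proof of (i) or (ii). Coupling is a standard way to prove monotonicity in Markov decision processes; see~\cite{Put94} for the general theory. Replacing a success probability by a sum is also standard, and is used up to a constant factor in~\cite{LR07}. Ng et al.~\cite{NBCK10} proved that the multiplicative version of Partition, the first intermediate problem of (ii), is strongly NP-complete, and applied this to series-parallel reliability. We bypass that problem.

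When every $p_{i,j}$ is $0$ or $1$, ROPAS is a deterministic scheduling problem, and (iii) and (iv) have classical antecedents. Hardness for two dedicated processors is known from the study of typed task systems~\cite{Jan94}; see also~\cite{BLR83}. Our proof of (iii) combines two old devices: the vertex--edge dag of Lenstra and Rinnooy Kan~\cite{LRK78}, and a rigid set of tasks that fixes the capacity left in each round~\cite{Ull75,BLR83}.

The factor $4/3$ follows from the theorem of~\cite{LRK78} on identical machines, whose proof uses three layers of dummy jobs sized so that every machine is always busy. Our proof of (iv) needs neither dummy jobs nor this counting. Encoding a truth value by the order of two tasks is a familiar idea~\cite{Ull75,WHH97}. If each task has only one capable worker, Verriet~\cite{Ver98} showed that a deadline of four rounds is NP-complete while a deadline of three is easy; we reach three by giving each clause two workers. For that more restricted model, Guruswami, Ren and Tang~\cite{GRT26} recently gave a PCP-free reduction with factor $4/3$. Using the hardness of hypergraph coloring they also ruled out every constant factor, and this stronger bound applies to ROPAS as well.

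\subsection{Paper organization}

Section~\ref{s.def} fixes the model. Section~\ref{s.alg} proves (i), and Section~\ref{s.hard} proves (ii)--(iv).

\section{Model and background}
\label{s.def}

Let $\G$ be a dag on the tasks $[t]=\{1,\ldots,t\}$. An \emph{antichain} is a set of tasks no two of which are joined by a directed path, and the \emph{width} of $\G$ is the largest size of an antichain. A \emph{state} is a set $X$ of tasks that contains the parents of each of its members. A task is \emph{eligible} at $X$ if it lies outside $X$ and its parents lie in $X$. The set $E(X)$ of eligible tasks is nonempty unless $X=[t]$.

An \emph{assignment} $A$ at $X$ sends each of the $n$ workers to a task of $E(X)$ or leaves it idle. We call $A$ \emph{busy} if no worker is idle. In one round, worker $i$ sent to task $j$ succeeds with probability $p_{i,j}$, independently of all other attempts. The next state $X^A$ consists of $X$ and all tasks at which some worker succeeded. A \emph{regimen} $\Sigma$ chooses an assignment $\Sigma(X)$ at every state $X$. We write $T_X=T_X(\Sigma)\in[0,\infty]$ for the expected number of rounds it needs to get from $X$ to $[t]$.

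\problem{ROPAS}{A dag $\G$ and rational numbers $p_{i,j}\in[0,1]$, written in binary, such that every task $j$ has a worker $i$ with $p_{i,j}>0$.}{Objective}{Find a regimen $\Sigma$ that minimizes $T_\emptyset(\Sigma)$.}

Clearly $T_{[t]}=0$. Let $X\neq[t]$ and $A=\Sigma(X)$. The number of rounds spent at $X$ is geometric, and the state entered afterwards is distributed as $X^A$ conditioned on $X^A\ne X$. With $1/0=\infty$ and $0\cdot\infty=0$, this gives
\begin{equation}
\label{e.T}
T_X=\frac{1+\sum_{Z\supsetneq X}\Prob{X^A=Z}\,T_Z}{\Prob{X^A\neq X}}~.
\end{equation}
In particular, if $T_X$ is finite, then $\Prob{X^A=X}<1$ and
\begin{equation}
\label{e.step}
T_X=1+\Exp{T_{X^A}}~.
\end{equation}

\section{An algorithm for bounded width and few workers}
\label{s.alg}

The algorithm OPT of~\cite{Mal07} sets $S_{[t]}=0$ and visits the other states $Y$ in order of decreasing size. It computes
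\begin{equation}
\label{e.S}
S_Y=\min_{B\text{ busy at }Y}\ \frac{1+\sum_{Z\supsetneq Y}\Prob{Y^B=Z}\,S_Z}{\Prob{Y^B\neq Y}}
\end{equation}
and lets $\Sigma_{OPT}(Y)$ be a minimizing assignment.

Sending all workers to one eligible task makes the denominator positive, so by induction every $S_Y$ is finite. Comparing (\ref{e.S}) with (\ref{e.T}) shows, again by induction, that $S_Y=T_Y(\Sigma_{OPT})$. Clearing the denominator in (\ref{e.S}) and adding $\Prob{Y^B=Y}S_Y$ to both sides gives
\begin{equation}
\label{e.bellman}
S_Y\leq 1+\Exp{S_{Y^B}}\qquad\text{for every busy assignment $B$ at $Y\neq[t]$.}
\end{equation}
(If the denominator is zero, this reads $S_Y\le 1+S_Y$.)

We must show that no regimen does better, even one that lets workers idle. The induction becomes easy when OPT is allowed a head start.

\begin{lemma}
\label{l.couple}
For every regimen $\Sigma$ and all states $X\subseteq Y$, we have $S_Y\leq T_X(\Sigma)$.
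\end{lemma}

\begin{proof}
We use downward induction on $|X|+|Y|$. The claim is trivial if $Y=[t]$ or $T_X=\infty$, so assume neither holds. Let $A=\Sigma(X)$, and define a busy assignment $B$ at $Y$ as follows. A worker that $A$ sends to a task outside $Y$ keeps that task, which is eligible at $Y$ because its parents lie in $X\subseteq Y$. Every other worker goes to an arbitrary task of $E(Y)$.

Run one round of $A$ from $X$ and one round of $B$ from $Y$, giving each worker that kept its task the same outcome in both. Call the resulting states $X'$ and $Y'$. Any task executed under $A$ is already in $Y$ or is also executed under $B$, so $X'\subseteq Y'$.

Let $q$ be the probability that $(X',Y')=(X,Y)$. Since $T_X$ is finite, $q<1$. In every other outcome $|X'|+|Y'|>|X|+|Y|$, and then $S_{Y'}\leq T_{X'}$ by induction. Subtracting (\ref{e.step}) from (\ref{e.bellman}), we get
$$
S_Y-T_X\ \leq\ \Exp{S_{Y'}-T_{X'}}\ \leq\ q\,(S_Y-T_X)~.
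$$
Hence $S_Y-T_X\leq 0$.
\end{proof}

\begin{theorem}
\label{t.alg}
On every instance of ROPAS, the regimen $\Sigma_{OPT}$ is optimal from every starting state. If the width $w$ and the number of workers $n$ are bounded by constants, then OPT runs in polynomial time.
\end{theorem}

\begin{proof}
Optimality is the case $X=Y$ of Lemma~\ref{l.couple}.

For each state $Y$ the set $E(Y)$ is an antichain, so $|E(Y)|\leq w$. It also determines $Y$: the tasks outside $Y$ are exactly the members of $E(Y)$ and their descendants. Thus there are $m\leq(t+1)^w$ states, and we can list them by trying each set of at most $w$ tasks as $E(Y)$. A state has at most $w^n$ busy assignments, each with at most $2^n$ outcomes. So OPT performs polynomially many arithmetic operations.

These operations can be carried out exactly. Let $Q$ be the product of the denominators of the $p_{i,j}$. After multiplication by $Q$, the equations (\ref{e.step}) for $\Sigma_{OPT}$, together with $S_{[t]}=0$, form a nonsingular triangular system whose coefficients are integers of absolute value at most $Q$. By Cramer's rule, each $S_Y$ is a ratio of integers no larger than $m!\,Q^m$, and so has polynomially many bits.
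\end{proof}

\section{Hardness of the remaining cases}
\label{s.hard}

We reduce from three NP-complete problems~\cite{Kar72,GJ79}, each stated where it is used. As usual, a regimen that is output by an algorithm must be evaluable at any given state in polynomial time. On our instances its expected completion time is then easy to compute: either there are only four states, or the execution is deterministic and can be simulated. The results therefore hold both for finding a regimen and for computing the optimal value.

In Sections~\ref{s.wide} and~\ref{s.gap}, a worker is either \emph{able} to execute a task ($p_{i,j}=1$) or not ($p_{i,j}=0$). A \emph{schedule} gives each task a round and an able worker, so that every task comes later than its parents and no worker has two tasks in one round. A regimen that finishes produces a schedule. Conversely, a schedule with its empty rounds deleted never repeats a state, so some regimen follows it. The optimum of ROPAS is thus the length of a shortest schedule.

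\subsection{Two tasks and many workers make scheduling NP-hard}

\problem{Partition}{Positive integers $s_1,\ldots,s_n$ with an even sum $2h$.}{Question}{Is there a set $L\subseteq[n]$ for which $s(L)=\sum_{i\in L}s_i$ equals $h$?}

\begin{theorem}
\label{t.narrow}
ROPAS is NP-hard when the dag consists of two independent tasks.
\end{theorem}

\begin{proof}
Put $M=2h^3$, and let worker $i$ succeed at either task with probability $p_i=s_i/M\le1$. A set $L$ of workers sent to one task executes it with probability $f(L)=1-\prod_{i\in L}(1-p_i)$. Write $c=f([n])$.

By Theorem~\ref{t.alg} the optimum is $S_\emptyset$. When one task remains, (\ref{e.S}) gives the value $1/c$. A busy assignment at $\emptyset$ splits the workers into $L$ and $R=[n]\setminus L$. It executes at least one task with probability $c$, and exactly one with probability $c-f(L)f(R)$. Hence
$$
S_\emptyset=\min_L\frac{1+\bigl(c-f(L)f(R)\bigr)/c}{c}=\frac2c-\frac1{c^2}\max_L f(L)f(R)~.
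$$

The first two inclusion--exclusion bounds give $x-x^2\leq f(L)\leq x$, where $x=s(L)/M$, and likewise for $R$. Therefore
\begin{align*}
s(L)\neq h&\quad\Longrightarrow\quad M^2f(L)f(R)\leq s(L)s(R)=h^2-(s(L)-h)^2\leq h^2-1~,\\
s(L)=h&\quad\Longrightarrow\quad M^2f(L)f(R)\geq h^2(1-h/M)^2>h^2-2h^3/M=h^2-1~.
\end{align*}
So the Partition instance is positive exactly when $S_\emptyset<2/c-(h^2-1)/(Mc)^2$. This rational threshold is computable in polynomial time.
\end{proof}

\subsection{Two workers and wide dags make scheduling NP-hard}
\label{s.wide}

\problem{Clique}{A simple graph $H$ with $v$ vertices and $e$ edges, and an integer $k$.}{Question}{Does $H$ have $k$ pairwise adjacent vertices?}

\begin{theorem}
\label{t.wide}
ROPAS is NP-hard when there are two workers.
\end{theorem}

\begin{proof}
Let $K=\binom k2$. We may assume that $2\le k\leq v$ and $K\leq e$. Each vertex of $H$ is a task that only worker~1 is able to execute. Each edge is a task that only worker~2 is able to execute, and its parents are its two endpoints. Add a separate chain of $v+e$ tasks, cut into four consecutive segments. Each segment can be executed by just one worker, as the table shows.
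$$
\begin{array}{l|cccc}
\text{segment} & 1 & 2 & 3 & 4\\ \hline
\text{length} & k & K & v-k & e-K\\
\text{able worker} & 2 & 1 & 2 & 1\\
\text{the other worker is free for} & \text{vertices} & \text{edges} & \text{vertices} & \text{edges}
\end{array}
$$
We claim that a schedule of length $v+e$ exists exactly when $H$ has a $k$-clique.

Given a clique, execute one chain task per round. Alongside the four segments execute, in turn, the vertices of the clique, its edges, the other vertices and the other edges.

Conversely, a schedule of length $v+e$ must execute a chain task in every round, so the last row of the table applies. At most $e-K$ edges are executed during segment~4, so $K$ edges are executed during segment~2. Their endpoints were executed during segment~1, so there are at most $k$ of them. But $\binom k2$ edges on at most $k$ vertices form a $k$-clique.
\end{proof}

\subsection{Many workers and wide dags make scheduling hard to approximate}
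\label{s.gap}

\problem{3-SAT}{A conjunction of clauses, each a disjunction of three literals.}{Question}{Does some truth assignment satisfy every clause?}

\begin{theorem}
\label{t.gap}
Unless P=NP, no polynomial time algorithm approximates ROPAS within a factor less than $4/3$, even when the dag is a disjoint union of stars.
\end{theorem}

\begin{proof}
For each variable $x$, create two tasks $x$ and $\bar x$, and one worker able to execute just these two. For each clause, create three tasks, and two workers able to execute just these three. The three tasks correspond to the literals of the clause, and each has its literal as its only parent. We claim that three rounds suffice exactly when the formula is satisfiable.

Given a satisfying assignment, execute the true literals in round~1 and the false ones in round~2. For each clause, execute in round~2 one task whose literal is true, and in round~3 the other two.

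Conversely, take a schedule with at most three rounds. The literals executed in round~1 include no complementary pair, because $x$ and $\bar x$ share their only worker. So some truth assignment makes them all true. Of the three tasks of a clause, none is executed in round~1 and at most two in round~3. Hence one is executed in round~2, its literal was executed in round~1, and the clause is satisfied.

The optimum is thus at most $3$ for satisfiable formulas and at least $4$ for the others. An approximation within a factor less than $4/3$ would tell the two cases apart.
\end{proof}

\end{document}
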